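\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Fg}{\mathcal{F}_g}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

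\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\title[Uniform Andr\'e--Pink over number fields]{Uniform Andr\'e--Pink over number fields for curves with multiplicative degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a Hodge generic curve in $\Ag$, with $g\geq3$, which is defined over $\Qbar$ and has multiplicative degeneration.
We prove that the number of complex points of $C$ isogenous to a semistable abelian variety over a number field $K$ is bounded in terms of $C$ and $K$ alone.
If the abelian variety has totally multiplicative reduction at a large unramified prime, then the bound depends only on $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ag$ be the moduli space of principally polarised abelian varieties of dimension~$g$, and let $A_t$ be the abelian variety attached to a point $t$.
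Given a curve $C\subset\Ag$ and an abelian variety $A$, put
\[ C_A=\{t\in C(\CC): A_t \text{ is isogenous to } A \text{ over } \CC\}. \]
The isogenies need not respect polarisations.
This article concerns the \textbf{uniform Andr\'e--Pink conjecture} for curves:

\begin{conjecture}\label{conj}
Let $C\subset\Ag$ be an irreducible curve which is not weakly special.
Then $\#C_A$ is bounded independently of $A$.
\end{conjecture}

This is the uniformity that one expects from the Zilber--Pink conjecture for the powers of $C$.
Its counterpart for abelian varieties is the uniform Mordell--Lang theorem of Dimitrov, Gao and Habegger \cite{DGH21} and K\"uhne \cite{Kuh21}.
The finiteness of each individual set $C_A$ goes back to questions of Andr\'e \cite[Ch.~X]{And89} and Pink \cite{Pin05}, and was proved by Orr.

\begin{theorem}[\cite{Orr15}]\label{orr}
Let $C\subset\Ag$ be an irreducible curve which is not weakly special.
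Then $C_A$ is finite for every complex abelian variety $A$.
\end{theorem}

The bound given by the proof of Theorem~\ref{orr} grows with the height of $A$.
It is therefore not uniform even when $A$ ranges over the fibres above the rational points of $C$.
We prove \textbf{Conjecture~\ref{conj} for semistable abelian varieties over a given number field}, for the following class of curves.
A curve in $\Ag$ is \textbf{Hodge generic} if no proper special subvariety contains it.
It has \textbf{multiplicative degeneration} if its closure in the Baily--Borel compactification contains the zero-dimensional boundary stratum.

\begin{theorem}\label{main}
Let $g\geq3$ and let $C\subset\Ag$ be an irreducible Hodge generic curve, defined over $\Qbar$, with multiplicative degeneration.
Let $K$ be a number field and let $\Sigma$ be a finite set of places of $K$.
There is a constant $c_1=c_1(C,K,\Sigma)$ such that $\#C_A\leq c_1$ for every abelian variety $A$ over $K$ with semistable reduction outside $\Sigma$.
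\end{theorem}

The places of bad reduction of $A$ are not restricted, so the theorem applies to infinitely many isogeny classes at once.
A single suitable place of bad reduction makes the bound independent of $K$, and removes the need for semistability.

\begin{theorem}\label{toric}
Let $C$ be as in Theorem~\ref{main}.
There is a constant $c_2=c_2(C)$ with the following property.
Let $A$ be an abelian variety over a number field.
Suppose that $A$ has potentially totally multiplicative reduction at a place whose residue characteristic $p$ and absolute ramification index $e$ satisfy $p>c_2e$.
Then $\#C_A\leq c_2$.
\end{theorem}

Here is a concrete case of Theorem~\ref{main}.

\begin{corollary}
Let $n\geq4$ and let $L\in\QQ[x,y,z]$ be the product of the equations of $n$ distinct lines, no three of them concurrent.
Let $F\in\QQ[x,y,z]$ be a form of degree $n$ outside a certain proper Zariski closed set, and let $X_t$ be the curve $L+tF=0$.
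For each number field $K$ there is a constant $c$ such that, whenever $s\in K$ and $X_s$ is smooth, there are at most $c$ values $t\in\CC$ for which $X_t$ is smooth and has Jacobian isogenous to that of $X_s$.
\end{corollary}

\begin{proof}
A general pencil through $L$ avoids any given subset of codimension two, except at $L$ itself.
Hence all its members are stable curves, of genus $g\geq3$.
This remains true modulo almost all primes, so the Jacobians of the $X_s$ are semistable outside a fixed set of places.
The Jacobian of $X_0$ is a torus.
The monodromy group of the pencil is an infinite normal subgroup of that of the family of all smooth plane curves of degree $n$, and the latter is Zariski dense in $\Sp_{2g}$ \cite{Bea86}.
Thus the pencil maps onto a dense subset of a Hodge generic curve, and Theorem~\ref{main} applies.
\end{proof}

\subsection{The number and the size of Galois orbits}

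Let $k$ be a number field over which $C$ is defined.
We obtain Theorem~\ref{main} by bounding separately the number of Galois orbits in $C_A$ and their sizes.
The first bound involves only the degree of the base field.

\begin{theorem}\label{orbits}
Let $C$ be as in Theorem~\ref{main}.
There is a constant $c_3=c_3(C,k)$ such that, for every number field $K\supset k$ of degree $d$ over $\QQ$ and every $s\in C(K)$, the set $C_{A_s}$ consists of at most
$c_3\,d\log\log(3d)$
orbits under $\Gal(\Qbar/K)$.
In particular, this number bounds the size of every isogeny class in $C(K)$.
\end{theorem}

\begin{proposition}\label{degrees}
Let $C$ be as in Theorem~\ref{main} and let $K\supset k$ be a number field.
There is a constant $c_4=c_4(C,K)$ such that $[K(t):K]\leq c_4$ for every semistable abelian variety $A$ over $K$ and every $t\in C_A$.
\end{proposition}

The idea behind Theorem~\ref{orbits} is as follows.
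A point of large height is close to the degenerate fibre at some place.
We show that, at any one place, only boundedly many points of an isogeny class can be so close.
The number of places that might occur is not bounded in advance.
However, our local bound is uniform in the place, and one place as in Theorem~\ref{toric} controls the entire isogeny class.
If there is no such place, then few places remain to be considered.

\subsection{Comparison with previous work}

Theorem~\ref{orr} extends the method of Habegger and Pila \cite{HP12} for products of modular curves.
Richard and Yafaev \cite{RY} have proved the Andr\'e--Pink--Zannier conjecture in all dimensions for Shimura varieties of abelian type.
These results concern a fixed isogeny class.
Uniform bounds for \emph{transcendental} isogeny classes in products of modular curves were obtained by Freitag and Scanlon \cite{FS18}, using differential algebra.

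The last sentence of Theorem~\ref{orbits} is a one-parameter analogue of the theorem of Mazur and Kenku \cite{Ken82} that isogeny classes of elliptic curves over $\QQ$ have bounded size.
In higher dimension, uniform isogeny bounds are tied to Coleman's conjecture \cite{Rem18}.
Konstantinou \cite{Kon26} has recently proved such bounds under a local irreducibility condition on the Tate modules.

The technique of interpreting one set of power series at all finite places, by means of Tate and rigid uniformisation, was introduced into unlikely intersections by Daw and Orr \cite{DO25,DO23}.
They use it to construct relations between values of G-functions.
The invariant which we use instead is the matrix form of the $\mathcal L$-invariant of Mazur, Tate and Teitelbaum \cite{MTT86}.
Separating fibres by $p$-adic periods is also the principle behind the work of Lawrence and Venkatesh \cite{LV20}, at a fixed prime of good reduction.
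Our archimedean bound is akin to the counting results over $\CC(\!(t)\!)$ of Cluckers, Comte and Loeser \cite{CCL15}.
The global step in the proof of Proposition~\ref{degrees} adapts Serre's argument for the independence of $\ell$-adic representations \cite{Ser13}.

\subsection{Limitations and effectivity}

We do not prove Conjecture~\ref{conj} in full.
For the curves in Theorem~\ref{main}, what remains is uniformity in $K$, and the removal of semistability, for isogeny classes which have no place as in Theorem~\ref{toric}.
The hypothesis $g\geq3$ is needed in Lemma~\ref{relation}.
Section~\ref{ssec:complex} uses an ultrafilter, and we make no claim that $c_1$ and $c_3$ are effective.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the consequences of point counting and isogeny estimates that we need.
Section~\ref{sec:families} describes the periods near a multiplicative degeneration.
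In Section~\ref{sec:local} we bound the number of isogenous points close to the degeneration, at complex and at $p$-adic places.
Section~\ref{sec:degrees} proves Proposition~\ref{degrees}, and Section~\ref{sec:proofs} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

From now on, $C$ is a curve as in Theorem~\ref{main}, closed in $\Ag$ and defined over $k\subset\Qbar\subset\CC$.
Constants depend only on $C$ and $k$ unless we say otherwise.

An \textbf{embedding} of a subfield of $\Qbar$ is a homomorphism $\iota$ to $\CC$ or to some $\CC_p$.
We write $\CC_\iota$ for its target.
On $\CC_p$, we normalise the valuation by $\ord(p)=1$, the absolute value by $\abs p=1/p$, and the logarithm by $\log p=0$.

We write $h_F$ for the stable Faltings height.
The point $t\in\Ag(\Qbar)$ has a model $A_t$ over an extension of $\QQ(t)$ of degree bounded in terms of $g$.
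All homomorphisms between two abelian varieties are defined over the field generated by their $3$-torsion points \cite{Sil92}, which again has bounded degree.

\subsection{Period matrices and point counting}

Let $\Sym_g$ be the space of symmetric $g\times g$ matrices.
Let $\pi\colon\Hg\to\Ag(\CC)$ be the uniformisation by the Siegel upper half-space, and let $\Fg$ be Siegel's fundamental domain.
A period matrix is \textbf{reduced} if it lies in $\Fg$.
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_{2g}(\RR)$, put $\gamma\tau=(a\tau+b)(c\tau+d)^{-1}$ whenever this is defined.
Let $\norm\gamma$ be the largest absolute value of an entry of $\gamma$, and put
\[ \Gamma(M)=\{\gamma\in \mathrm M_{2g}(\ZZ):\det\gamma\neq0,\ \norm\gamma\leq M\}. \]

\begin{lemma}\label{dense}
Every local analytic branch of $\pi^{-1}(C)$ is Zariski dense in $\Sym_g$.
\end{lemma}

\begin{proof}
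The Zariski closure of the branch in the Lagrangian Grassmannian is that of the whole irreducible analytic component containing it.
It is therefore stable under monodromy.
As $C$ is Hodge generic, the monodromy group is Zariski dense in $\Sp_{2g}$ \cite[Theorem~1]{And92}, and $\Sp_{2g}$ acts transitively.
\end{proof}

The next two lemmas are the argument of \cite{Orr15}, with the dependence on the base point made explicit (compare \cite{MZ20}).

\begin{lemma}\label{count}
Let $\epsilon>0$, $M\geq1$ and $\tau\in\Hg$.
The number of points of $C(\CC)$ with a reduced period matrix of the form $\gamma\tau$, where $\gamma\in\Gamma(M)$, is $O_\epsilon(M^\epsilon)$, uniformly in~$\tau$.
\end{lemma}

\begin{proof}
By \cite{PS13}, the sets
$Z_\tau=\{\gamma\in\GL_{2g}(\RR):\gamma\tau\in\pi^{-1}(C)\cap\Fg\}$
form a family definable in $\RR_{\mathrm{an,exp}}$.
By \cite[Theorem~3.6]{Pil11}, $Z_\tau\cap\Gamma(M)$ is covered by $O_\epsilon(M^\epsilon)$ connected, locally semialgebraic subsets of $Z_\tau$.
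The map $\gamma\mapsto\gamma\tau$ is constant on each of these.
Otherwise $\pi^{-1}(C)$ would contain a semialgebraic arc, and a branch through this arc would lie in a complex algebraic curve, contrary to Lemma~\ref{dense}.
\end{proof}

\subsection{Isogeny estimates}

\begin{lemma}\label{estimates}
Let $K\supset k$, $d=[K:\QQ]$, $s\in C(K)$ and $h=\max\{2,h_F(A_s)\}$. Then:
\begin{enumerate}[(i)]
\item $\#C_{A_s}\ll_\epsilon(dh)^\epsilon$ for every $\epsilon>0$;
\item $\abs{h_F(A_t)-h_F(A_s)}\ll\log(dh)$ for all $t\in C_{A_s}$;
\item if $t\in C_{A_s}$, $\iota$ is a complex embedding of $\Qbar$, and $\tau,\tau'$ are reduced period matrices of $\iota(s),\iota(t)$, then $\tau'=\gamma\tau$ for some $\gamma\in\Gamma((dh)^{O(1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in C_{A_s}$, $D=[K(t):K]$ and $H=Ddh$.
We first prove (ii) and (iii) with $H$ in place of $dh$.

By the isogeny theorem \cite{MW93}, \cite[Th\'eor\`eme~1.4]{GR14b}, there is an isogeny between $A_s$ and $A_t$ of degree $H^{O(1)}$.
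This gives (ii), by \cite[Lemma~5]{Fal83}.

By \cite{MW94}, the discriminant of the Rosati form on the endomorphism ring of a principally polarised abelian variety is bounded polynomially in its height and in the degree of its field of definition.
The form is integral and positive definite.
Hence $\End(A_s\times A_t)$ has a basis of elements of Rosati length $H^{O(1)}$, and $\Hom(A_t,A_s)$ has boundedly many generators with the same property.
The degree is a non-zero polynomial of degree $2g$ on this group.
Some combination $\phi$ of the generators, with coefficients in $\{0,\dots,2g\}$, is therefore an isogeny.

Let $R$ be the matrix of $\phi$ on homology, and let $G,G'$ be the Gram matrices of the Riemann forms, in the bases belonging to $\tau,\tau'$.
Then $\tau'={}^tR\,\tau$, and
\[ \tr(G'^{-1}\,{}^tR\,G\,R)=\tr(\phi^\dagger\phi)\leq H^{O(1)}. \]
The matrix lemma \cite[Th\'eor\`eme~1.1]{GR14a} gives $\norm\tau,\norm{\tau'}\leq H^{O(1)}$.
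So the entries of $G^{\pm1}$ and $G'^{\pm1}$, and hence those of $R$, are at most $H^{O(1)}$.

Now apply this to the $D$ conjugates of $t$ over $K$, all of which lie in $C_{A_s}$.
Lemma~\ref{count} gives $D\ll H^{1/2}$, so $D\ll dh$.
This proves (ii) and (iii), and (i) follows from (iii) and Lemma~\ref{count}.
\end{proof}

\section{Families with multiplicative degeneration}\label{sec:families}

\subsection{The semiabelian scheme}

We pass to a finite cover of $C$ and apply Gabber's lemma \cite{Del85}, as in \cite{DO23}.
After enlarging $k$, we obtain a smooth projective curve $\ov S$ over $k$, a regular projective model $\mathfrak S$ of $\ov S$ over $\cO_k$, and a semiabelian scheme over $\mathfrak S$.
Let $S\subset\ov S$ be the open set above which the fibres are abelian varieties.
These fibres $A_t$ are principally polarised, and the moduli map $S\to C$ is finite and surjective.

Let $B\subset\ov S\setminus S$ be the set of points whose fibre is a torus.
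By hypothesis, $B$ is not empty.
We may assume that its points are defined over $k$ and that these tori are split.

Fix $b\in B$ and a local parameter $x\in k(\ov S)$ at $b$.
The objects defined below depend on $b$, which we omit from the notation.
We also fix a finite set of \textbf{exceptional} primes, containing $2$, $3$ and the primes ramified in $k$.
We shall enlarge this set finitely many times, always in a way that depends only on the family.

\subsection{Periods}

If $q$ is a $g\times g$ matrix with entries in $\CC_p^\times$ and $\ord(q)$ is invertible, we write $\GG_m^g/q$ for the rigid analytic quotient of $\GG_m^g$ by the lattice generated by the columns of $q$.
Here and below, $\ord$ and $\log$ are applied to matrices entry by entry.

\begin{proposition}\label{periods}
There are a positive definite matrix $N\in\Sym_g(\ZZ)$ and symmetric matrices with entries $a_{ij}\in k^\times$ and $u_{ij}\in1+xk[\![x]\!]$ with the following property.
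Put $f=(\log u_{ij})$.
For each embedding $\iota$ of $k$, there is a neighbourhood $U_\iota$ of $b$ in $S(\CC_\iota)\cup\{b\}$ which $x$ maps bijectively onto a disc $\abs x<r_\iota\leq1$.
The radius depends only on the place induced by $\iota$, the $u_{ij}$ and $f$ converge on this disc, and:
\begin{enumerate}[(i)]
\item If $\iota$ is $p$-adic and $t\in U_\iota\cap S(\Qbar_p)$, then $\abs{u_{ij}(x(t))-1}<1$ and
\[ A_t\cong\GG_m^g/q(t),\qquad q(t)_{ij}=a_{ij}\,x(t)^{N_{ij}}u_{ij}(x(t)). \]
\item If moreover $p$ is not exceptional, then $r_\iota=1$, the $u_{ij}$ have integral coefficients, and $U_\iota$ is the residue disc of $b$ on $\mathfrak S$.
Every $t\in S(\Qbar_p)$ such that $A_t$ has totally multiplicative reduction lies in $U_\iota$ for some $b\in B$.
\item If $\iota$ is complex, then there is $\tau_\iota\in\Sym_g(\CC)$ such that
\[ \tau(t)=\tau_\iota+\frac1{2\pi i}\bigl(N\log x(t)+f(x(t))\bigr) \]
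is a period matrix of $A_t$ for all $t\in U_\iota\setminus\{b\}$.
With the principal branch of the logarithm, these matrices lie in a fixed Siegel set.
\end{enumerate}
\end{proposition}

\begin{proof}
For suitable $m$, the completion of $\mathfrak S[1/m]$ along the section through $b$ is the formal spectrum of $R=\cO_k[1/m][\![x]\!]$.
Our semiabelian scheme is a split torus modulo $x$ and is abelian over $R[1/x]$.
By \cite[Ch.~III, \S7]{FC90}, it is obtained by Mumford's construction from a symmetric matrix $q$ with entries in $R[1/x]^\times$, whose matrix of $x$-adic orders is positive definite.
This defines $N$, $a_{ij}$ and $u_{ij}$.
Mumford's construction commutes with base change, and over a complete discrete valuation ring it is rigid uniformisation.
This gives (i) for $p\nmid m$.

At a place $v\mid m$, the section lies in the smooth locus of $\mathfrak S$.
We may therefore pull the family back to $\cO_v[\![x/\rho]\!]$ for small $\rho\in k_v^\times$, and it is abelian once $x$ and $p$ are inverted.
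Its periods are units in this localisation, and they agree with $q$, as one sees over $k_v[\![x]\!]$.
Hence $u_{ij}\in1+(x/\rho)\cO_v[\![x/\rho]\!]$, and (i) holds with $r_\iota=\abs\rho$.

The locus in $\mathfrak S$ where the fibre is a torus is closed, and its generic fibre is $B$.
Away from finitely many primes, it is thus the union of the sections through $B$.
This gives (ii).

For (iii), take the basis of invariant differentials given by the coordinates on the formal torus.
In this basis, the Kodaira--Spencer map is $(d\log q_{ij})$ \cite[Ch.~III, \S9]{FC90}.
The formal and complex uniformisations are compatible \cite[\S3]{DO23}, so the same basis is normalised along the vanishing cycles, and the Kodaira--Spencer map is also $(2\pi i\,d\tau_{ij})$.
Integration gives the formula.
The last assertion follows after shrinking $r_\iota$, because $N$ is positive definite.
\end{proof}

\subsection{Functional independence}

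Let $r=g(g+1)/2-1$, so that $r\geq5$.
Choose a basis $\lambda_1,\dots,\lambda_r$ for the integral linear forms $\lambda(X)=\sum_{i\leq j}\lambda^{ij}X_{ij}$ on $\Sym_g$ which vanish at $N$.
Put
\[ w_n=\prod_{i\leq j}u_{ij}^{\lambda_n^{ij}}\in1+xk[\![x]\!],\qquad f_n=\log w_n=\lambda_n(f). \]

\begin{lemma}\label{independent}
The series $f_1,\dots,f_r$ are algebraically independent over every extension field of $k$.
\end{lemma}

\begin{proof}
A relation is a linear dependence between monomials in the $f_n$, so we may assume that it has coefficients in $k$.
By Proposition~\ref{periods}(iii), $f_n(x(t))=2\pi i\,\lambda_n(\tau(t)-\tau_\iota)$.
A non-trivial relation would therefore contradict Lemma~\ref{dense}.
\end{proof}

\section{Isogenous points near the degeneration}\label{sec:local}

Let $\delta=\delta(g)\geq1$ be the integer given by Lemma~\ref{relation} below.
For a $p$-adic embedding $\iota$ of $k$, define $U'_\iota\subset U_\iota$ by the condition
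\[ \ord x\geq3\delta/p\ \text{ if $p$ is not exceptional},\qquad \abs x\leq r_\iota/2\ \text{ if $p$ is exceptional}. \]
The purpose of this section is to prove the following theorem.

\begin{theorem}\label{local}
There is a constant $c_5$ such that the following hold for every embedding $\iota$ of $k$.
\begin{enumerate}
\item Suppose that $\iota$ is complex, and let $M\geq2$ and $\tau\in\Hg$.
There are at most $c_5$ points $t\in U_\iota\setminus\{b\}$ such that $\abs{x(t)}\leq M^{-c_5}$ and $\tau(t)=\gamma\tau$ for some $\gamma\in\Gamma(M)$.
\item Suppose that $\iota$ is $p$-adic.
Each isogeny class contains $A_t$ for at most $c_5$ points $t\in U'_\iota\cap S(\Qbar_p)$.
\end{enumerate}
\end{theorem}

\subsection{Complex places}\label{ssec:complex}

Fix a complex embedding $\iota$ and suppose that Theorem~\ref{local}(1) fails for it.
For each $\nu\geq1$, we then have $M_\nu\geq2$, $\tau_\nu\in\Hg$, distinct points $t_{\nu,1},\dots,t_{\nu,\nu}$ and matrices $\gamma_{\nu,i}\in\Gamma(M_\nu)$ such that
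\[ \abs{x(t_{\nu,i})}\leq M_\nu^{-\nu},\qquad\tau(t_{\nu,i})=\gamma_{\nu,i}\tau_\nu. \]

Fix a non-principal ultrafilter on the set of indices $\nu$, to which ``almost all $\nu$'' refers.
Let $\FF$ be the corresponding ultrapower of $\CC$.
Let $\cO\subset\FF$ consist of those $(z_\nu)$ for which there is an $n$ with $\abs{z_\nu}\leq M_\nu^n$ for almost all $\nu$.
This is a valuation ring containing $\CC$.
Its maximal ideal $\fm$ consists of those $(z_\nu)$ such that, for every $n$, we have $\abs{z_\nu}\leq M_\nu^{-n}$ for almost all $\nu$.
Put $\kappa=\cO/\fm$.

A non-zero element of $\cO$ represented by a sequence of integers is a unit.
Such elements therefore generate a subfield $k_0\subset\cO$, which we also regard as a subfield of $\kappa$.
Our data define a matrix $\tau\in\Sym_g(\FF)$, distinct elements $x_1,x_2,\ldots\in\fm$, and matrices $\gamma_1,\gamma_2,\ldots$ with entries in $k_0$.
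For $n=1,2$, the rational function $\varphi_n(\gamma)=2\pi i\,\lambda_n(\gamma\tau-\tau_\iota)$ has coefficients in $\FF$, is regular at each $\gamma_i$, and satisfies
\begin{equation}\label{phi}
\varphi_n(\gamma_i)=f_n(x_i).
\end{equation}
Here convergent power series are evaluated on $\fm$ term by term in $\nu$.

\begin{lemma}\label{preparation}
For each non-zero $G\in\FF[Y_1,Y_2]$, there is a non-zero $G^*\in\FF[X]$ such that $G(f_1(z),f_2(z))\in G^*(z)(1+\fm)$ for all $z\in\fm$.
\end{lemma}

\begin{proof}
After scaling, $G$ is represented by polynomials $G_\nu$ on the unit sphere of a finite-dimensional space.
Let $G_\infty\neq0$ be their limit along the ultrafilter.
By Lemma~\ref{independent}, the series $G_\infty(f_1,f_2)$ is not zero.
We may thus apply the Weierstrass preparation theorem to $(H,z)\mapsto H(f_1(z),f_2(z))$ near $(G_\infty,0)$.
It expresses this function as $P_H(z)E(H,z)$, where $P_H$ is a monic polynomial of fixed degree and $E$ is holomorphic and nowhere zero.
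We have $E(H,z)=E(H,0)(1+O(z))$ uniformly in $H$.
Take $G^*=(E(G_\nu,0)P_{G_\nu})_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
Choose a minimal Zariski closed set $W$ of matrices over $k_0$ among those which contain $\gamma_i$ for infinitely many $i$.
Discard the other indices.
Then $W$ is irreducible with dense $k_0$-points, so it is geometrically integral.
For any field $k_1\supset k_0$, a non-zero element of $k_1[W]$ vanishes at $\gamma_i$ for only finitely many $i$.
This follows from minimality, on expanding the element in a $k_0$-basis of $k_1$.

The functions $\varphi_1,\varphi_2\in\FF(W)$ are algebraically independent over $\FF$.
Indeed, by \eqref{phi}, a relation $G$ would give $G^*(x_i)=0$ for infinitely many $i$.

The ring $\kappa[W]$ is a domain.
Hence the valuation of $\FF$ has a Gauss extension to $\FF(W)$, whose units are the quotients of elements of $\cO[W]\setminus\fm[W]$, and whose residue field is $\kappa(W)$.
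The transcendence degree of a residue extension is at most that of the field extension.
Applying this to $\FF(W)/\FF(\varphi_1,\varphi_2)$, we see that the residue field of $\FF(\varphi_1,\varphi_2)$ has transcendence degree at least $2$ over $\kappa$.
So there are $R_1,R_2\in\FF(Y_1,Y_2)$ such that the $R_j(\varphi_1,\varphi_2)$ are units, with residues $\ov R_1,\ov R_2\in\kappa(W)$ algebraically independent over $\kappa$.

For all but finitely many $i$, the element $R_j(f_1(x_i),f_2(x_i))$ lies in $\cO^\times$ and has residue $\ov R_j(\gamma_i)$.
Apply Lemma~\ref{preparation} to the numerator and denominator of $R_j$.
We obtain $R_j^*\in\FF(X)$ such that $R_j^*(x_i)$ is also a unit with residue $\ov R_j(\gamma_i)$.

Being rational functions of one variable, $R_1^*$ and $R_2^*$ satisfy a relation $Q(R_1^*,R_2^*)=0$.
We may scale $Q$ to have coefficients in $\cO$ and non-zero reduction $\ov Q$.
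Then $\ov Q(\ov R_1,\ov R_2)$ vanishes at $\gamma_i$ for infinitely many $i$, and so it is zero.
This contradicts the independence of $\ov R_1$ and $\ov R_2$.
\end{proof}

\subsection{Non-archimedean places}

A homomorphism between rigid analytic tori lifts to the covering algebraic tori \cite[Ch.~6]{FvdP04}.
Thus, if $\GG_m^g/q$ and $\GG_m^g/q'$ are isogenous, there are integer matrices $E,E'$ of non-zero determinant such that
\begin{equation}\label{lift}
Eq=q'E',
\end{equation}
where the group $\CC_p^\times$ is written additively.
Applying $\ord$ and $\log$ to \eqref{lift} shows that the monic polynomial
\[ \chi(Z)=\det(Z\ord q-\log q)/\det(\ord q) \]
depends only on the isogeny class.
This gives a relation which does not involve the isogeny at all.

\begin{lemma}\label{relation}
There is an integer $\delta=\delta(g)$ with the following property.
For each $p$-adic embedding $\iota$ and each isogeny class, there is a non-zero $P\in\CC_p[Y_1,\dots,Y_r]$ of degree at most $\delta$ such that
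\[ P\bigl(f_1(x(t)),\dots,f_r(x(t))\bigr)=0 \]
for every $t\in U_\iota\cap S(\Qbar_p)$ with $A_t$ in that class.
\end{lemma}

\begin{proof}
We may assume that such a point exists.
Let $\chi$ be the invariant of the class, and let $a=(a_{ij})$.
Let $V$ be the variety of triples $(X,y,z)\in\Sym_g\times\mathbb A^2$ such that $Q_y=yN+\ord a$ is invertible and
\[ \det(ZQ_y-zN-\log a-X)=\chi(Z)\det Q_y \]
as polynomials in $Z$.
By Proposition~\ref{periods}(i), each $t$ in the statement gives a point $(f(x(t)),\ord x(t),\log x(t))$ of $V$.

Fix $y$ and $z$, and choose an orthonormal basis for $Q_y$.
The fibre of $V$ becomes a translate of the set of symmetric matrices with characteristic polynomial $\chi$.
This set has codimension at least $g$.
Indeed, its asymptotic cone has the same dimension and consists of nilpotent matrices, so it meets the $g$-dimensional space of diagonal matrices only at $0$.
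Since $g\geq3$, we get
\[ \dim V\leq\dim\Sym_g-g+2<\dim\Sym_g. \]

The image of $V$ in $\Sym_g$ is stable under translation by multiples of $N$.
Hence its image under $(\lambda_1,\dots,\lambda_r)$ is not Zariski dense in $\mathbb A^r$.
By B\'ezout's theorem, the closure of this image has degree bounded in terms of $g$.
It therefore lies in a hypersurface of bounded degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
By Lemmas \ref{relation} and \ref{independent}, the points in question are zeros of a non-zero series $\Phi=P(f_1,\dots,f_r)$ with $\deg P\leq\delta$.
We bound the number of its zeros in $U'_\iota$.

Choose a basis $\Phi_1,\dots,\Phi_J$ in reduced echelon form for the $k$-span of the monomials of degree at most $\delta$ in the $f_n$.
Thus there are $n_1<\dots<n_J$ such that the coefficient of $x^{n_i}$ in $\Phi_j$ is $1$ if $i=j$, and $0$ otherwise.
Write $\Phi=\sum_j\beta_j\Phi_j=\sum_n b_nx^n$, scaled so that $\max_j\abs{\beta_j}=1$.
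Then $\abs{b_n}=1$ for some $n\leq n_J$.

We declare exceptional the primes $p\leq2n_J$, and those at which the expressions for the $\Phi_j$ in terms of monomials are not integral.
Suppose that $p$ is not exceptional.
The series $w_1,\dots,w_r$ have integral coefficients, so the expansion of the logarithm gives
\[ \ord b_n\geq-\delta\lfloor\log n/\log p\rfloor\qquad(n\geq1). \]
Put $\rho=3\delta/p$.
We claim that $\ord b_n+n\rho>n_J\rho$ for all $n>n_J$.
This is clear for $n<p$.
For $n\geq p$, it follows from $\lfloor\log n/\log p\rfloor\leq n/p$ and $n-n_J\geq n/2$.
By Strassman's theorem, $\Phi$ has at most $n_J$ zeros with $\ord x\geq\rho$.

Finitely many embeddings $\iota$ remain.
For each, the $\Phi_j$ converge on $\abs x<r_\iota$.
So there is an $n'$, independent of $\Phi$, such that $\abs{b_n}(r_\iota/2)^n<(r_\iota/2)^{n_J}$ for all $n>n'$.
Strassman's theorem gives at most $n'$ zeros in $U'_\iota$.
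\end{proof}

\section{Degrees of isogenous points}\label{sec:degrees}

In this section we prove Proposition~\ref{degrees}.
Constants may now depend on $K$, but not on $A$ or $t$.
The plan is to show that inertia groups and pro-$\ell$ groups move $t$ only by isogenies whose degree is polynomial in the size of the orbit.
Point counting then forces these orbits to be bounded.

\subsection{Lattices}

Let $A$ be semistable over $K$.
An inertia group acts on $\End(A_{\Qbar})$ both unipotently and through a finite group, hence trivially.
So the endomorphisms of $A$ are defined over an extension of bounded degree which is unramified at all finite places.
There are finitely many such extensions.
After replacing $K$ by their compositum, we may assume that all endomorphisms, and hence all polarisations, of $A$ are defined over $K$.

Let $t\in C_A$ and choose an isogeny $\phi\colon A\to A_t$.
Let $\Lambda=\prod_\ell\Lambda_\ell$, where $\Lambda_\ell=\phi^{-1}(T_\ell A_t)\subset V_\ell A$.
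Let $\Omega$ be the orbit of $\Lambda$ under $\Gal(\Qbar/K)$.
The point $t$ is determined by $\Lambda$ and by the polarisation which $\phi$ induces on $A$.
Hence $\sigma\Lambda\mapsto\sigma t$ is a well-defined surjection from $\Omega$ to the Galois orbit of $t$.
Its fibres have bounded size, because $A_t$ and $\phi$ are defined over an extension of $K(t)$ of bounded degree.
It suffices to bound $\#\Omega$.

\begin{lemma}\label{near}
For $\Lambda'\in\Omega$ and a positive integer $m$, the number of $\Lambda''\in\Omega$ such that $m\Lambda''\subset\Lambda'$ is $O_\epsilon(m^\epsilon)$.
\end{lemma}

\begin{proof}
Let $t',t''$ be the corresponding points of $C$.
Multiplication by $m$ on $A$ induces an isogeny $A_{t''}\to A_{t'}$ which multiplies the polarisation by $m^2$.
The reduced period matrices are thus related by an integral symplectic similitude $\gamma$ of determinant $m^{2g}$.
Orr's quantitative Siegel property \cite[Theorem~1.1]{Orr18} states that an integral element relating two points of a Siegel set satisfies $\norm\gamma\ll\abs{\det\gamma}$.
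Now apply Lemma~\ref{count}.
\end{proof}

\subsection{Local estimates}

\begin{lemma}\label{inertia}
Let $I$ be an inertia group at a place of $K$ above $p$, of absolute ramification index $e$.
Let $L\subset V_pA$ be a lattice whose $I$-orbit has at most $n$ elements.
Then there is a power $m$ of $p$, with $m\leq8(en^2)^3$, such that $m\,\sigma L\subset L$ for all $\sigma\in I$.
If $p>en^2+1$, we can take $m=1$.
\end{lemma}

\begin{proof}
Let $F$ be the completed maximal unramified extension of the local field, so that $I=\Gal(\ov F/F)$.
It suffices to treat each $\sigma$ separately.
Let $F_1$ be the fixed field of the stabiliser of $L$, and put $F'=F_1\cdot\sigma F_1$.
Let $R$ be the ring of integers of $F'$ and let $e'\leq en^2$ be its absolute ramification index.

Let $G$ be the $p$-divisible group of the formal group of $A$, and put $V^0=V_pG\subset V_pA$.
Since $A$ is semistable, $I$ acts trivially on $V_pA/V^0$ \cite[Exp.~IX]{SGA7}.
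Put $L^0=L\cap V^0$.

We first compare $L^0$ and $\sigma L^0$.
The lattice $L^0$ is the Tate module of a $p$-divisible group $H$ over $\cO_{F_1}$, equipped with a quasi-isogeny from $G$.
Its conjugate $H'$ under $\sigma$ has Tate module $\sigma L^0$.
As $\sigma$ acts trivially on the residue field, the resulting quasi-isogeny $\psi\colon H'\to H$ over $R$ is the identity on the special fibre.

By Grothendieck--Messing theory \cite{Mes72}, a quasi-isogeny over $R$ is a homomorphism as soon as it is one modulo an ideal with topologically nilpotent divided powers.
Indeed, it automatically respects the Hodge filtrations.
If $p>e'+1$, the maximal ideal has such divided powers, so $\psi$ is a homomorphism.

In general, let $j\geq0$ be minimal with $p^j\geq e'$.
The $p^j$-th power map on $R/p$ factors through the residue field.
Hence $H$ and $H'$ have the same $j$-th Frobenius twist over $R/p$.
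The $j$-th iterate of Frobenius on $H'$, followed by that of Verschiebung on $H$, is a homomorphism lifting $p^j$.
By rigidity \cite[\S1.1]{Kat81}, it equals $p^j\psi$ modulo $p$.
So $p^j\psi$ is a homomorphism if $p$ is odd.
If $p=2$, then $2^{j+1}\psi$ is a homomorphism modulo $4$ by the same reference, and hence over $R$.
In all cases,
\[ m_1\,\sigma L^0\subset L^0 \]
for a power $m_1\leq4e'^2$ of $p$, which is $1$ if $p>e'+1$.

Now let $y\in L$ and $z=\sigma y-y\in V^0$.
For $\theta\in\Gal(\ov F/F')$, we have
\[ (\theta-1)z=(\theta-1)\sigma y-(\theta-1)y\in\sigma L^0+L^0. \]
Thus $z$ defines an $F'$-rational torsion point on the formal group over $R$ with Tate module $\sigma L^0+L^0$.
On a formal group, a point of exact order $p^i>1$ has a coordinate of valuation at most $1/(p^{i-1}(p-1))$.
Hence the order $m_2$ of our point is at most $2e'$, and is $1$ if $p>e'+1$.
We conclude that $m_1m_2\,\sigma y\in L$.
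Taking the largest $m_1m_2$ that occurs proves the lemma.
\end{proof}

\begin{lemma}\label{pro-l}
Let $\gamma\in\GL(V_\ell A)$, and suppose that every eigenvalue $\alpha$ of $\gamma$ satisfies $\ord(\alpha-1)>1/(\ell-1)$.
If $\gamma^{\ell^j}$ fixes a lattice $L$, then $\ell^{4gj}\gamma^aL\subset L$ for all $a\in\ZZ$.
\end{lemma}

\begin{proof}
We may assume that $j\geq1$.
Put $Y=\ell^{-j}(\gamma^{\ell^j}-1)\in\ell^{-j}\End(L)$.
The eigenvalues of $Y$ have valuation greater than $1/(\ell-1)$, so
\[ \gamma^a=(1+\ell^jY)^{a/\ell^j}=\sum_{n\geq0}a(a-\ell^j)\dotsm(a-(n-1)\ell^j)\,\frac{Y^n}{n!}. \]
By the Cayley--Hamilton theorem, $Y^n=\sum_{i<2g}y_{n,i}Y^i$.
Here $y_{n,i}$ is zero or an integral homogeneous polynomial of degree $n-i$ in the eigenvalues.
As $\ord(n!)\leq n/(\ell-1)$, we get $\ord(y_{n,i}/n!)\geq-i$.
Hence $\gamma^a\in\ell^{-2g(j+1)}\End(L)$.
\end{proof}

The hypothesis on $\gamma$ holds if $\gamma\equiv1$ modulo $\ell^2$ on $T_\ell A$.
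It also holds if $\ell>2g+1$ and $\gamma$ lies in a pro-$\ell$ group, since then $\ord(\alpha-1)\geq1/2g$.

\subsection{Proof of Proposition~\ref{degrees}}

We use three facts from \cite{Ser13}, about finite quotients of closed subgroups of $\GL_{2g}(\ZZ_\ell)$.
\begin{enumerate}[(a)]
\item Such a group, if its order is prime to $\ell$, has an abelian normal subgroup of index at most a constant $J(g)$.
\item If it is simple of order divisible by $\ell$, and $\ell$ is large in terms of $g$, then it is $\ZZ/\ell$ or of Lie type in characteristic $\ell$.
\item The lists of groups in (b) are disjoint for distinct primes $\ell\geq5$.
\end{enumerate}

\emph{Step 1: inertia.}
Let $I$ be an inertia group above $p$, and let $n$ be the size of the $I$-orbit of $\Lambda$.
On $\prod_{\ell\neq p}V_\ell A$, the group $I$ acts through a procyclic quotient, and $(\sigma-1)^2=0$ for all $\sigma\in I$ \cite[Exp.~IX]{SGA7}.
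So there is a positive integer $n'\leq n$ such that $\sigma^{n'}=1+n'(\sigma-1)$ fixes $\Lambda_\ell$ for all $\sigma\in I$ and $\ell\neq p$.
Hence $n'\sigma\Lambda_\ell\subset\Lambda_\ell$.

With $m$ as in Lemma~\ref{inertia}, we get $n'm\,\sigma\Lambda\subset\Lambda$ for all $\sigma\in I$, where $n'm\ll n^7$.
Lemma~\ref{near} shows that $n$ is bounded, and then so is $n'm$.
Consequently there is a constant $\ell_0$ such that, for $\ell>\ell_0$, every inertia group fixes $\Lambda_\ell$.

\emph{Step 2: large primes.}
For $\ell>\ell_0$, let $\Delta_\ell$ be the permutation group induced by $\Gal(\Qbar/K)$ on the orbit of $\Lambda_\ell$.
By Step~1, it is the Galois group of an extension unramified at all finite places.
Let $\Delta_\ell^+$ be the subgroup generated by its Sylow $\ell$-subgroups.

Let $K_1$ be the compositum of the extensions of $K$ of degree at most $J(g)$ which are unramified at all finite places.
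Let $K_2$ be the narrow Hilbert class field of $K_1$.
It is a finite Galois extension of $K$, independent of $A$.
By (a), applied to $\Delta_\ell/\Delta_\ell^+$, the group $\Gal(\Qbar/K_2)$ maps into $\Delta_\ell^+$.
It maps onto $\Delta_\ell^+$ if $\ell>[K_2:K]$.
Enlarge $\ell_0$ so that this holds for $\ell>\ell_0$, together with (b), (c) and $\ell>2g+1$.
Then no two of the $\Delta_\ell^+$ have a common simple quotient, so Goursat's lemma shows that
\[ \Gal(\Qbar/K_2)\longrightarrow\prod_{\ell>\ell_0}\Delta_\ell^+ \]
is surjective.

Suppose that $\ell>\ell_0$, that $\Delta_\ell^+\neq1$, and that $\ell$ does not divide $\#\GL_{2g}(\ZZ/\ell')$ for any prime $\ell'\leq\ell_0$.
Choose $\sigma\in\Gal(\Qbar/K_2)$ whose image has order $\ell$ in $\Delta_\ell^+$ and is trivial in the other factors.
Replace $\sigma$ by its pro-$\ell$ part.
Then $\sigma$ acts trivially on $T_{\ell'}A$ for $\ell'\leq\ell_0$.
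It therefore has an orbit of size $\ell$ in $\Omega$, whose members differ only at $\ell$.
Lemmas \ref{pro-l} and \ref{near} give $\ell\ll_\epsilon\ell^{4g\epsilon}$, so $\ell$ is bounded.
Hence there is a constant $\ell_1$ such that $\Gal(\Qbar/K_2)$ fixes $\Lambda_\ell$ for all $\ell>\ell_1$.

\emph{Step 3: small primes.}
Let $K_3$ be obtained from $K_2$ by adjoining $A[\ell^2]$ for all $\ell\leq\ell_1$.
Its degree is bounded.
Let $\sigma\in\Gal(\Qbar/K_3)$.
The orbit of each $\Lambda_\ell$ under $\sigma$ has size a power of $\ell$, and the size $n$ of the orbit of $\Lambda$ is the product of these powers.
By Lemma~\ref{pro-l}, $n^{4g}\sigma^a\Lambda\subset\Lambda$ for all $a$.
So $n$ is bounded, by Lemma~\ref{near}.

There is thus a constant $m$ such that $m\,\sigma\Lambda\subset\Lambda$ for all $\sigma\in\Gal(\Qbar/K_3)$.
A last application of Lemma~\ref{near} bounds the orbit of $\Lambda$ under this group, and hence bounds $\#\Omega$. \qed

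\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{toric}}

Choose an embedding $\iota$ of $\Qbar$ which induces the given place.
We take $c_2$ large, so that $p$ is not exceptional.
Adjoin $A[3]$ to the local field, and let $F$ be the maximal unramified extension of the result.
Then $F$ contains $\iota(k)$ and has absolute ramification index $e'\ll e$.
Moreover, $A\cong\GG_m^g/q$ for a matrix $q$ with entries in $F^\times$.

Let $t\in S(\Qbar)$ be such that $A_t$ is isogenous to $A$.
By Proposition~\ref{periods}(ii), $t\in U_\iota$ for some $b\in B$.
We shall show that $t\in U'_\iota$.
The theorem then follows from Theorem~\ref{local}(2), because $B$ is finite and $S\to C$ is surjective.

We need two properties of the series $w_n$.
Their logarithmic derivatives are linearly independent over $k$, by Lemma~\ref{independent}.
So, for some $n_0$, an $r\times r$ minor formed from their first $n_0$ coefficients is non-zero.
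We may assume that it is a unit at all non-exceptional primes.
If $(m_1,\dots,m_r)\in\ZZ^r$ is non-zero modulo $p$, then $\prod_n w_n^{m_n}$ has a unit coefficient in some degree between $1$ and $n_0$.
By Weierstrass preparation,
\begin{equation}\label{valency}
\textstyle\prod_n w_n^{m_n}\text{ takes each value at most $n_0$ times on the open unit disc.}
\end{equation}
We may also assume that the first non-zero coefficient of $w_1-1$ is a unit.
If it occurs in degree $n_0'$, then
\begin{equation}\label{order}
\ord(w_1(x(t))-1)=n_0'\ord x(t).
\end{equation}

Put $w=(w_1(x(t)),\dots,w_r(x(t)))$.
We claim that $w\in F^r$.
Since $\lambda_n(N)=0$, each coordinate of $w$ is a monomial in the entries of $q(t)$ and the $a_{ij}$.
By \eqref{lift}, a positive power of $w$ is defined over $F$.
The coordinates of $w$ are principal units, so there is a $j\geq1$ such that $\sigma w/w\in\mu_{p^j}^r$ for all $\sigma\in\Gal(\Qbar_p/F)$.

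Suppose that $w\notin F^r$, and let $G=\Gal(F(w,\mu_{p^j})/F)$.
We show that at least $(p-1)/e'$ conjugates of $w$ lie in one coset of a cyclic subgroup of $\mu_{p^j}^r$.
\begin{itemize}
\item If $G$ does not act faithfully on $\mu_{p^j}$, take $\sigma\neq1$ in the kernel.
Then $\zeta=\sigma w/w\neq1$, and the points $\sigma^aw=\zeta^aw$ give at least $p$ conjugates.
\item Otherwise $G$ embeds in $(\ZZ/p^j)^\times$ and is cyclic.
Let a generator $\sigma$ act on $\mu_{p^j}$ by the exponent $u$.
The order of $u$ modulo $p$ is at least $(p-1)/e'>1$.
So $u-1$ is a unit and $\sigma w/w=\zeta^{u-1}$ for some $\zeta\in\mu_{p^j}^r$ with $\zeta\neq1$.
Then $w/\zeta$ is fixed by $G$, and the conjugates $(w/\zeta)\zeta^{u^a}$ are as required.
\end{itemize}
As $r\geq2$, a cyclic subgroup of $\mu_{p^j}^r$ is killed by a character whose exponent vector is non-zero modulo $p$.
The conjugates of $w$ are the values of $(w_1,\dots,w_r)$ at conjugates of $x(t)$.
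Hence \eqref{valency} gives $(p-1)/e'\leq n_0$, which is false for large $c_2$.
This proves the claim.

By \eqref{order}, we now have $\ord x(t)\geq1/(n_0'e')$.
This is at least $3\delta/p$ if $c_2$ is large, so $t\in U'_\iota$. \qed

\subsection{Proof of Theorem~\ref{orbits}}

Enlarging $K$ cannot decrease the number of orbits.
After an extension of bounded degree, we may assume that $K$ contains the enlarged field $k$ of Section~\ref{sec:families} and that $s$ lifts to $S(K)$.
It suffices to bound the number of Galois orbits in
\[ T=\{t\in S(\Qbar):A_t\text{ is isogenous to }A_s\}. \]
Put $h=\max\{2,h_F(A_s)\}$.
By Lemma~\ref{estimates}(i), we may assume that $h$ exceeds both $d$ and any given constant.
Lemma~\ref{estimates}(ii) then gives $h_F(A_t)\geq h/2$ for all $t\in T$.

Let $\mathcal V$ be the set of finite places of $K$ at which $A_s$ has potentially totally multiplicative reduction.
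By Theorem~\ref{toric}, we may assume that every $v\in\mathcal V$ above $p$ has ramification index at least $p/c_2$.
There are then at most $c_2d/p$ such places above $p$, and none for $p>c_2d$.
By Mertens's theorem,
\begin{equation}\label{places}
\#\mathcal V\ll d\log\log(3d).
\end{equation}

Fix $b\in B$.
A Siegel set meets only finitely many translates of $\Fg$ under $\Sp_{2g}(\ZZ)$.
So, by Lemma~\ref{estimates}(iii) and Proposition~\ref{periods}(iii), there is an $M=(dh)^{O(1)}\geq2$ with the following property.
If $\iota$ is a complex embedding of $\Qbar$, $\tau$ is a reduced period matrix of $\iota(s)$, and $t\in T$ satisfies $\iota(t)\in U_\iota$, then $\tau(\iota(t))=\gamma\tau$ for some $\gamma\in\Gamma(M)$.

Say that $t\in T$ is \textbf{close} at an embedding $\iota$ of $\Qbar$ in either of the following cases:
\begin{itemize}
\item $\iota$ is $p$-adic and $\iota(t)\in U'_\iota$;
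\item $\iota$ is complex, $\iota(t)\in U_\iota$ and $\abs{x(\iota(t))}\leq M^{-c_5}$.
\end{itemize}
By Theorem~\ref{local}, at most $c_5$ points of $T$ are close at any one embedding.

We claim that every $t\in T$ is close at some embedding.
Define $\eta_\iota$ to be $\log(r_\iota/\abs x)$ on $U_\iota$, and $0$ elsewhere.
By Proposition~\ref{periods}(ii), these functions are local heights for the ample divisor $b$ on $\ov S$.
The comparison between the Faltings height and Weil heights \cite[\S3]{Fal83} therefore gives
\[ h/2\leq h_F(A_t)\ll1+\frac1{[K(t):\QQ]}\sum_\iota\eta_\iota(\iota(t)), \]
where $\iota$ runs over all embeddings of $K(t)$.

Suppose that $t$ is nowhere close.
The complex embeddings contribute $O(\log M)$ to the right-hand side, and the exceptional primes contribute $O(1)$.
Any other prime $p$ contributes at most $3\delta(\log p)/p$.
It contributes nothing unless it lies below a place of $\mathcal V$, in which case $p\leq c_2d$.
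Altogether we get $h\ll\log(dh)\ll\log h$, which is false for large $h$.
This proves the claim.

Fix one extension to $\Qbar$ of each complex embedding of $K$, and one embedding of $\Qbar$ inducing each place of $\mathcal V$.
A $p$-adic embedding at which a point is close induces a place of $\mathcal V$, and closeness is preserved by continuous automorphisms of $\CC_p$.
By the claim, every $\Gal(\Qbar/K)$-orbit in $T$ therefore contains a point which is close at one of the fixed embeddings.
So there are at most $c_5(d+\#\mathcal V)$ orbits, and \eqref{places} completes the proof. \qed

\subsection{Proof of Theorem~\ref{main}}

We may assume that $\dim A=g$ and $K\supset k$.
For a finite place $v\in\Sigma$, the variety $A$ becomes semistable over $K_v(A[15])$.
Only finitely many extensions of $K_v$ arise in this way, because their degrees are bounded.
After replacing $K$ by a finite extension which depends only on $K$, $\Sigma$ and $g$, we may thus assume that $A$ is semistable everywhere.

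If $C_A$ is not empty, choose $s\in C_A$, so that $C_A=C_{A_s}$.
By Proposition~\ref{degrees}, $d=[K(s):\QQ]$ is at most $c_4[K:\QQ]$, and each $\Gal(\Qbar/K(s))$-orbit in $C_A$ has at most $c_4$ elements.
By Theorem~\ref{orbits}, applied over $K(s)$, there are at most $c_3\,d\log\log(3d)$ such orbits.
This bounds $\#C_A$ independently of $A$. \qed

\end{document}
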